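\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{\bf Limit Measures and Stable Classes for Stochastic Ordinary Differential Equations: the Sharp Smoothness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
We ask whether the zero-noise limits of stationary measures of a nondegenerate diffusion on $\R^r$, with dissipative drift, are supported on stable Freidlin--Wentzell classes when the number of classes is unrestricted. The answer is yes for all locally Lipschitz drifts if $r\le2$, and for all $C^{1,1}$ drifts if $r=3$. In higher dimensions it is yes for $C^{r-2,1}$ drifts under a countability condition, which all gradient-like and Poincar\'e--Bendixson systems satisfy. These exponents are optimal. For every $r\ge3$ and every constant diffusion matrix that is not a multiple of the identity, we construct a gradient drift, of class $C^{r-2,\alpha}$ for all $\alpha<1$, whose stationary measures converge to the Dirac mass at a Liapunov unstable equilibrium that forms a class by itself. We also show that, for $C^1$ drifts in any dimension, such an equilibrium cannot be linearly unstable.

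\noindent\textbf{AMS Subject Classification}: Primary 60H10, 37B35, 60B10; Secondary 60F10, 37C70.

\noindent\textbf{Keywords}: stationary measure; limit measure; quasipotential; stable class; Sard's theorem; gradient system; Brownian ratchet.

\section{Introduction}

We are concerned with the stationary measures $\mu^\eps$ of
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\eps\sigma(X_t)\,dw_t,\qquad X_t\in\R^r,
\end{equation}
where $w$ is an $r$-dimensional Wiener process and $a=\sigma\sigma^*$ is positive definite. A weak limit point of $\mu^\eps$ as $\eps\to0$ is called a \emph{limit measure}. It is invariant for
\begin{equation}\label{ode}
\dot x=b(x),
\end{equation}
and the problem is to locate its support.

Freidlin and Wentzell \cite[Chapter 6]{FW} treated compact manifolds on which finitely many classes of the quasipotential contain all limit sets. In that case limit measures sit on stable classes. Kifer \cite{Kifer} developed a discrete-time theory, and Ruelle \cite{Ruelle} showed that for bounded noise limit measures sit on quasi-attractors. On $\R^r$, Huang, Ji, Liu and Yi \cite{HJLY} obtained concentration results from Liapunov functions, and Dong, Gu and Li \cite{DGL} extended the theorem for finitely many classes.

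Xu, Chen and Jiang \cite{XCJ} gave criteria that allow infinitely many classes. They proved that $\mu^\eps$ is exponentially small near a repeller that can be left with arbitrarily small action, and near a finite chain of classes leading to an attractor. More generally, they exclude any point outside an attractor whose quasipotential to that attractor vanishes. Their results were extended to some degenerate noises in \cite{JWZZ}; cooperative systems are studied in \cite{JSW}. All this suggests the following statement, which contains those criteria.

\begin{quote}
{\bf(S)} Every limit measure is supported on the union of the stable classes.
\end{quote}

We show that (S) is false under the hypotheses of \cite{XCJ}, and we find the smoothness at which it becomes true. Theorem \ref{positive} proves (S), with an exponential bound, for Lipschitz drifts in the plane and for $C^{1,1}$ drifts in $\R^3$. It also covers $C^{r-2,1}$ drifts in $\R^r$ with at most countably many aperiodic classes. Theorem \ref{negative} shows that $C^{r-2,1}$ cannot be replaced by $C^{r-2,\alpha}$, $\alpha<1$, in any dimension $r\ge3$. The example is a gradient system with additive noise, and the whole family $\mu^\eps$ converges to an unstable point. Theorem \ref{saddle} excludes linearly unstable equilibria that form a class, in all dimensions and for $C^1$ drifts.

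The proof of Theorem \ref{positive} combines the flux balance used in \cite[Theorem 4.3]{XCJ} with a Sard theorem for the quasipotential. For the latter we follow the method of Fathi, Figalli and Rifford \cite{FFR}, who built on work of Mather. They treat general Tonelli Hamiltonians and require $C^{3,1}$ in dimension three, $C^{2r-3,1}$ for equilibria and $C^{8r-8,1}$ for periodic orbits. For the quasipotential we reduce all three to $C^{r-2,1}$. For gradients this is the exponent in Bates's form of Sard's theorem \cite{Bates}.

Most of the paper is devoted to Theorem \ref{negative}. Two known phenomena enter. A function can be nonconstant on an arc of critical points, as Whitney \cite{Whitney} showed. Anisotropic noise can drive a current along a channel of varying width, as is known in the physics of Brownian ratchets \cite{MPR,Ryabov}. We surround a Whitney curve by nested channels and put ratchets in them at every scale. At each noise level one of the channels traps the process and carries it uphill, although the deterministic flow in that channel runs downhill.

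\section{Preliminaries and Notations}

Throughout, $b$ and $\sigma$ are locally Lipschitz, $a$ is positive definite, and solutions of \eqref{sde} do not explode. The semiflow $\Psi$ of \eqref{ode} is assumed \emph{dissipative}: some bounded set absorbs every compact set. We write $\mu^\eps$ for any stationary probability measure of \eqref{sde}, and $\LL=b\cdot\nabla+\frac{\eps^2}2a:\nabla^2$ for the generator. No large deviations hypothesis is made.

A compact set is \emph{Liapunov stable} if it has a base of positively invariant neighborhoods. An \emph{attractor} is a nonempty compact invariant set that attracts one of its neighborhoods uniformly. A \emph{minimal set} is a nonempty compact invariant set in which every forward orbit is dense.

The action of an absolutely continuous path and the quasipotential are
\[
S_T(\varphi)=\frac12\int_0^T\big|\sigma^{-1}(\varphi)(\dot\varphi-b(\varphi))\big|^2dt,\qquad
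V(x,y)=\inf\{S_T(\varphi):\varphi(0)=x,\ \varphi(T)=y,\ T\ge0\}.
\]
The function $V$ satisfies the triangle inequality, and $V(x,\Psi_tx)=0$ for $t\ge0$. The \emph{class} of $x$ is $[x]=\{y:V(x,y)=V(y,x)=0\}$. It is \emph{stable} if $V(x,y)>0$ for all $y\notin[x]$. We denote the union of the stable classes by $\mathcal S$.

\begin{lemma}\label{basic}
Let $Q$ be compact and $0<T_0\le T_1$. There is $C$ such that
\[
V(x,y)\le C|x-y|,\qquad V(x,y)\le C|y-\Psi_Tx|^2\qquad(x,y\in Q,\ T_0\le T\le T_1).
\]
Moreover, $\bigcup_{x\in Q}\{V(x,\cdot)\le c\}$ is bounded for some $c>0$.
\end{lemma}
\begin{proof}
For the inequalities use the unit speed segment and the path $\Psi_tx+(t/T)(y-\Psi_Tx)$. Next choose a closed ball $B\supset Q$ and a time $T$ with $\Psi_TB\subset\operatorname{int}B$. Let $c$ be small. By the Cauchy--Schwarz and Gronwall inequalities, a path from $B$ of action at most $2c$ stays within distance one of the orbit of its initial point up to time $T$, and is in $B$ at time $T$. Now iterate.
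\end{proof}

Thus $V(y,\cdot)$ is locally Lipschitz, nonincreasing along orbits and constant on classes. Every minimal set lies in one class. A stable class $[x]$ equals $\{V(x,\cdot)=0\}$, so it is compact. It is Liapunov stable, since the sets $\{V(x,\cdot)<c\}$ form a base of neighborhoods.

We quote two results from real analysis.

\begin{lemma}[Ferry; see {\cite[Appendix A]{FFR}}]\label{ferry}
Let $E\subset\R^n$ and $k\ge\max(n,2)$. If $u:E\to\R$ satisfies $|u(x)-u(y)|\le C|x-y|^k$, then $u(E)$ has Lebesgue measure zero.
\end{lemma}

\begin{lemma}[Morse, Norton \cite{Norton}; see {\cite[Section 2.4]{FFR}}]\label{norton}
The zero set of a $C^{k,1}_{\rm loc}$ map $f$ on an open subset of $\R^n$ is a countable union of sets $A_i$ with the following property. Each $A_i$ lies in a $C^1$-embedded compact disk $B_i$ of dimension at most $n$, and $|f(z)|\le C_i|z-x|^{k+1}$ for $x\in A_i$, $z\in B_i$.
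\end{lemma}

A function $f$ is \emph{semiconcave} if $f-C|x|^2$ is concave for some $C$. It is then twice differentiable almost everywhere, and $\LL f$ is understood in this sense. Minima of semiconcave functions are semiconcave. The distance $d$ to a compact set is locally semiconcave off that set, with $|\nabla d|=1$ and $\nabla^2d\le I/d$ almost everywhere there. The next lemma is proved in the Appendix.

\begin{lemma}\label{test}
If $f$ is semiconcave and constant outside a compact set, then $\int\LL f\,d\mu^\eps\ge0$.
\end{lemma}

\section{Main Results}

In dimensions $r\ge4$ we use the following condition. It allows any number of equilibria and periodic orbits.

\medskip
{\bf(C)} At most countably many classes contain a minimal set but contain neither an equilibrium nor a periodic orbit.

\begin{theorem}\label{positive}
Suppose that one of the following holds:

{\rm(i)} $r\le2$;

{\rm(ii)} $r=3$ and $b\in C^{1,1}_{\rm loc}$;

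{\rm(iii)} $r\ge4$, $b\in C^{r-2,1}_{\rm loc}$, and {\rm(C)} is satisfied.

\noindent Then every compact set disjoint from $\mathcal S$ has a neighborhood $N$ such that, for some $\kappa>0$ and all small $\eps$,
\[
\mu^\eps(N)\le\exp\{-\kappa/\eps^2\}.
\]
In particular, $\supp\mu\subset\mathcal S$ for every limit measure $\mu$. Moreover, each stable class is connected, invariant, and an intersection of attractors.
\end{theorem}

\begin{theorem}\label{negative}
Let $r\ge3$, and let $\sigma$ be a constant invertible matrix such that $a$ is not a multiple of the identity. There are a function $U\in\bigcap_{\alpha<1}C^{r-1,\alpha}_{\rm loc}(\R^r)$, equal to $|x|^2/2+{\rm const}$ outside a ball, and a critical point $p$ of $U$ with the following properties for $b=-\nabla U$.

{\rm(i)} $[p]=\{p\}$, this class is not stable, and $p$ is not Liapunov stable.

{\rm(ii)} The unique stationary measure $\mu^\eps$ converges weakly to $\delta_p$ as $\eps\to0$.
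\end{theorem}

\begin{theorem}\label{saddle}
Let $r$ be arbitrary and let $x$ be an equilibrium with $[x]=\{x\}$. Suppose that $b$ is $C^1$ near $x$ and that $Db(x)$ has an eigenvalue with positive real part. Then $x$ has a neighborhood $N$ with $\mu^\eps(N)=O(\eps^2|\log\eps|)$.
\end{theorem}

The repellers and saddle chains of \cite[Theorems 3.1 and 3.2]{XCJ} are disjoint from $\mathcal S$, by Lemmas 4.1 and 4.2 of that paper. So, in its range, Theorem \ref{positive} contains those theorems and extends their bound to every unstable class. The drift in Theorem \ref{negative} is globally Lipschitz and the noise is additive. Hence the example satisfies the standing hypotheses of \cite{XCJ}, including the uniform large deviations principle. Being a gradient system, it also satisfies (C). In Theorem \ref{saddle} the equilibrium need not be hyperbolic or isolated, and need not be separated from any attractor. A related exclusion result for discrete-time systems with a Liapunov function appears in \cite{Attali}.

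We do not decide whether (C) can be dropped from Theorem \ref{positive}(iii).

\section{The Proofs of the Main Results}

\subsection{Concentration on stable classes}

\begin{prp}\label{sard}
Under the hypotheses of Theorem \ref{positive}, let $u=V(y,\cdot)$ and let $\mathcal M$ be the union of all minimal sets. Then $u(\mathcal M)$ has Lebesgue measure zero.
\end{prp}
\begin{proof}
The set $\mathcal M$ is bounded. For $z,z'\in\mathcal M$, Lemma \ref{basic} gives
\begin{equation}\label{quad}
u(z')=u(\Psi_1z')\le u(z)+V(z,\Psi_1z')\le u(z)+C|z-z'|^2.
\end{equation}
Lemma \ref{ferry} now settles case (i).

Let $r\ge3$. We show that the values of $u$ on equilibria and periodic orbits form a null set. Equilibria are fixed points of $\Psi_1$. Apply the implicit function theorem near each pair $(z,T)$ with $\Psi_Tz=z$, $T>0$, $b(z)\ne0$, and take a countable subcover of the set of such pairs. This gives countably many Poincar\'e maps such that every periodic orbit contains a fixed point of one of them. It therefore suffices to consider the fixed points of a single $C^{r-2,1}$ map $P(z)=\Psi_{t(z)}z$. Its domain is a bounded open subset of $\R^r$ or of a hyperplane, and $t(z)$ lies between two positive constants.

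Apply Lemma \ref{norton} to $P-{\rm id}$. Let $z,z'\in A_i$ with $0<\delta=|z-z'|\le1$. Join them in $B_i$ by a path of length at most $C\delta$. Along this path $|P-{\rm id}|\le C\delta^{r-1}$. Divide it by points $z_j$ into at most $C\delta^{2-r}$ arcs of length at most $\delta^{r-1}$. By Lemma \ref{basic},
\[
V(z,z')\le C\sum_j|z_{j+1}-Pz_j|^2\le C\delta^{2-r}\delta^{2r-2}=C\delta^r.
\]
The same holds with $z$ and $z'$ exchanged, so $u(A_i)$ is null by Lemma \ref{ferry}. Since $u$ is constant on classes, case (iii) follows.

In case (ii), every minimal set other than an equilibrium meets one of the planes $\{x_i=t\}$, $t\in\mathbb Q$. Apply \eqref{quad} and Lemma \ref{ferry} in each of these planes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By compactness it suffices to treat one point $x\notin\mathcal S$. Choose $y$ with $V(x,y)=0<V(y,x)$, and put $u=V(y,\cdot)$. By Lemma \ref{basic} and Proposition \ref{sard} there is $c\in(0,u(x))\setminus u(\mathcal M)$ such that $D=\{u\le c\}$ is compact. For some $T>0$,
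\begin{equation}\label{trap}
\Psi_TD\subset\{u<c\}.
\end{equation}
Otherwise the decreasing compact sets $\{z\in D:u(\Psi_tz)=c\}$ would have a common point, whose limit set would contain a minimal set in $\{u=c\}$.

By \eqref{trap}, Gronwall's inequality and the exponential martingale inequality, there is $\kappa>0$ such that
\[
\PP_z(X_T\notin D)\le e^{-3\kappa/\eps^2}\qquad(z\in D,\ \eps\text{ small}).
\]
Since $V(x,y)=0$, there are a ball $N$ around $x$, disjoint from $D$, and an integer $k$ with the following property. Each $z\in N$ is joined to the compact set $\{u=0\}\subset\operatorname{int}D$ by a path of duration $kT$ and action at most $\kappa/2$. Indeed, go straight to $x$, then to $y$, and then follow the flow. These paths stay in a bounded set. Modify the coefficients outside a larger ball so that they are bounded, Lipschitz and uniformly nondegenerate. This does not change the probability of staying near the paths, and the uniform lower bound of \cite[Chapter 5, \S3]{FW} gives
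\[
\PP_z(X_{kT}\in D)\ge e^{-\kappa/\eps^2}\qquad(z\in N,\ \eps\text{ small}).
\]
For the stationary process we conclude that
\[
\mu^\eps(N)e^{-\kappa/\eps^2}\le\PP(X_0\notin D,\ X_{kT}\in D)=\PP(X_0\in D,\ X_{kT}\notin D)\le ke^{-3\kappa/\eps^2}.
\]
This proves the bound. The last assertion of the theorem is proved in the Appendix.
\end{proof}

\subsection{Construction of the potential}

We turn to Theorem \ref{negative}. Rotate coordinates so that $a$ is diagonal. The reflection $x_1\mapsto-x_1$ then preserves $a$. Everything below is defined in $\{x_1\ge0\}$ and extended by this reflection. We first choose finitely many models, then a small number $\rho$, and finally a large integer $n_0$. Constants $c,C>0$ may depend on the models and on $\rho$, but not on $n_0$, on the level $n$, or on $\eps$.

\medskip\noindent{\bf Pieces.}
A \emph{model} consists of a smooth embedded arc $\gamma(s)$ in the unit cube, parametrized by arclength, and a smooth function $\omega(s)$. The arc joins the centers of two faces, is straight and perpendicular to them near its ends, and otherwise lies in the open cube. The derivative $\omega'$ has compact support in the interior of the straight parts of the arc. The factor $e^\omega$ will be the relative width of a channel around $\gamma$. Put $\tau=\gamma'$ and $\theta=\langle a\tau,\tau\rangle$. For each admissible ordered pair of faces, fix one model of each of the following kinds.
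\begin{itemize}
\item A \emph{link} has $\omega'=0$. It is a segment if the two faces are opposite.
\item A \emph{narrowing} or \emph{widening funnel} is a segment between opposite faces, with $\int\omega'=-\log3$ or $\log3$ respectively.
\item A \emph{diode} joins opposite faces and satisfies $\int\omega'=0$ and $\int\omega'\,(\tr a)/\theta=2$.
\end{itemize}
Diodes exist because $a$ is not scalar. Take an arc with two straight parts on which $\theta$ has different values. Change $\omega$ by a suitable amount on the first, and change it back on the second.

A \emph{piece of side} $\lambda$ is a model dilated by $\lambda$ and translated, with $\omega$ carried along and $s$ again denoting arclength. Near its arc we use normal coordinates $x=\gamma(s)+y$, $y\perp\tau(s)$.

\begin{lemma}\label{piece}
There is $\rho_0>0$ with the following property. On each piece of side $\lambda$, normal coordinates are smooth on the tube $\{|y|\le\rho_0\lambda\}$, and this tube lies in the cube. On the tube there is a smooth function $\xi$, with values in the parameter interval and equal to $s$ where $\omega'(s)=0$, such that $|\nabla\xi|\ge c$, $|\nabla^k\xi|\le C_k\lambda^{1-k}$ for $k\ge1$, and
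\begin{equation}\label{xi}
\nabla\xi\cdot\nabla\big(e^{-\omega(s)}|y|\big)=0\quad(y\ne0),\qquad
a:\nabla^2\xi\ge\beta(\xi)\,\langle a\nabla\xi,\nabla\xi\rangle .
\end{equation}
Here $|\beta|\le C/\lambda$, and $\int\beta=1$ on a diode.
\end{lemma}
\begin{proof}
By scaling let $\lambda=1$. Let $\Xi_t$ be the flow of $\dot s=\omega'(s)$, and set $\xi=\Xi_{|y|^2/2}(s)$. Off the support of $\omega'$ we have $\xi=s$, and the identity in \eqref{xi} is clear. On a straight part,
\[
\nabla\xi=(\partial_s\Xi)\,\tau+\omega'(\xi)y,\qquad
\nabla\log(e^{-\omega}|y|)=-\omega'(s)\tau+y/|y|^2 .
\]
These are orthogonal because $\omega'(s)\,\partial_s\Xi=\omega'(\xi)$.

We have $\xi=s+\frac12\omega'(s)|y|^2+O(|y|^4)$ and $\nabla s=\tau/(1-\tau'\cdot y)$. Hence, on the arc,
\[
\nabla\xi=\tau,\qquad\nabla^2\xi=\tau\otimes\tau'+\tau'\otimes\tau+\omega'(I-\tau\otimes\tau).
\]
The quotient $(a:\nabla^2\xi)/\langle a\nabla\xi,\nabla\xi\rangle$ there equals
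\[
\beta_0=\theta'/\theta+\omega'\big((\tr a)/\theta-1\big),
\]
whose integral over a diode is $2$. Take $\beta=\beta_0-1/\Lambda$, where $\Lambda$ is the length of the arc. The inequality in \eqref{xi} holds for small $\rho_0$ by continuity.
\end{proof}

\noindent{\bf Chains.}
Put
\[
\ell_n=3^{-n^2},\qquad M_n=\ell_n/\ell_{n+1}=3^{2n+1},\qquad P_n=3^{4n}.
\]
For $n\ge n_0$ we build a chain of pieces whose cubes have disjoint interiors. Their arcs form a smooth arc between two points $o,p\in\{x_1=0\}$ that do not depend on $n$. Some straight links of side $\ell_n$ are marked as \emph{chambers} of level $n$. The chain of level $n_0$ consists of four links of side $\ell_{n_0}$, next to the origin, which make a U-turn from $o$ to $p$. Its last link is its only chamber.

To pass from level $n$ to level $n+1$, keep all pieces other than chambers, and replace each chamber as follows. Divide its cube into cubes of side $\ell_{n+1}$, arranged in $M_n$ layers perpendicular to its axis. In each layer take the same block of $k_n^{r-1}$ cubes, where $k_n=\lfloor\rho M_n/(4\sqrt r)\rfloor$, with the axial cube as a corner. Traverse the block of the first layer row by row, back and forth, starting at the axial cube. Traverse the second block in the reverse order, and continue alternately. After $M_n-1$ layers, an even number, we are back on the axis. Finish with the axial cube of the last layer.

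Put a link in every cube visited, and mark the last one as a chamber. Then, in each row and leaving aside its two end cubes, form as many groups of $8(n+1)+2$ consecutive cubes as possible. Replace the links of each group, in the order of travel, by
\begin{itemize}
\item $4(n+1)$ narrowing funnels;
\item a \emph{valve} of level $n+1$, that is, $P_{n+1}$ diodes of side $\ell_{n+1}/P_{n+1}$ lined up along the axis of one cube;
\item $4(n+1)$ widening funnels;
\item a chamber.
\end{itemize}
Each old chamber yields the same number $N_n$ of new chambers, and $cM_n^r/n\le N_n\le CM_n^r/n$.

Consider the largest number of pieces other than diodes that lie between consecutive chambers, or before the first one. A replacement increases it by $O(n)$. It follows that
\begin{equation}\label{gap}
\begin{minipage}{0.85\textwidth}
each stretch of the chain of level $n$ left after removing the valves of level $n$ has at most two chambers and at most $Cn^2$ pieces that are not diodes.
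\end{minipage}
\end{equation}

\noindent{\bf Tubes.}
Let $\Gamma_n$ be the smooth closed curve formed by the chain of level $n$ and its mirror image. Let $s\in[0,\Lambda_n]$ be arclength from $o$ to $p$. Then $\Lambda_n$ increases with $n$, and $\Lambda_n\le e^{Cn^2}$. Add constants to the functions $\omega$ so that they form a continuous function along the chain that vanishes at $o$. It vanishes on every link, and it is unchanged on the pieces that are kept. Define
\[
R_n(s)=\rho\ell_ne^{\omega(s)},\qquad q_n=|y|/R_n(s),\qquad \mathcal T_n=\{q_n\le6\},
\]
and set $q_n=\infty$ outside $\mathcal T_n$. We have $c\ell_n/P_n\le R_n\le C\ell_n$. On a piece of side $\lambda$ we also have $R_n\le C'\rho\lambda$, where $C'$ depends only on the models.

Fix $\rho$ so small that $\mathcal T_n$ lies in the tubes of Lemma \ref{piece} and the following holds. The ball of radius $20R_n(s)$ around $\gamma(s)$ either lies in the cube of one piece, or lies in two consecutive cubes and meets $\Gamma_n$ in a segment on which $R_n$ is constant. This is possible because $R_n$ is constant near a junction and is small relative to both adjacent cubes. For small $\rho$ it follows also that $\dist(\cdot,\Gamma_n)=|y|$ on $\mathcal T_n$.

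The functions $\xi$ fit together into $\xi_n:\mathcal T_n\to[0,\Lambda_n]$, and $\nabla\xi_n\cdot\nabla q_n=0$. Outside the chambers of level $n$, on $\mathcal T_{n+1}$, we have $q_{n+1}=M_nq_n$ and $\xi_{n+1}-\xi_n$ is locally constant. Together with the choice of $k_n$, this gives $\mathcal T_{n+1}\subset\{q_n\le1/4\}$. We put $q_{n_0-1}=|x|$, so that this inclusion also holds for $n=n_0-1$.

\begin{lemma}\label{wall}
Let $m\ge n_0$ and $d=\dist(\cdot,\Gamma_m)$. Then $\nabla q_j\cdot\nabla d\ge0$ almost everywhere on $\{1\le q_j\le4\}$, for $j=m$ and for $j=m-1$.
\end{lemma}
\begin{proof}
For $j=m$ we have $\nabla d=y/|y|$ and $\nabla q_m\cdot y>0$. Let $j=m-1\ge n_0$, and write $x=\gamma(s)+y$ in the coordinates of level $j$. The point $z\in\Gamma_m$ nearest to $x$ satisfies $|x-z|\le5R_j(s)$, so it lies in the ball of radius $20R_j(s)$ around $\gamma(s)$. If this ball meets no chamber of level $j$, then $\Gamma_m=\Gamma_j$ in it, and we argue as before. Otherwise the tube is a straight cylinder in the ball, $\nabla q_j$ is a positive multiple of $y$, and $z$ is within $R_j/4$ of the axis. Hence $(x-z)\cdot y>0$. For $j=n_0-1$, use $|z|\le1/4$ in the same way.
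\end{proof}

\noindent{\bf The potential.}
Define $N_{n_0-1}$ by the same replacement rule, and put
\[
\eta_{n_0-1}=n_0^{-4},\qquad\eta_{n+1}=\eta_n/N_n,\qquad h_n=n^3\eta_{n-1}.
\]
Then
\begin{equation}\label{heights}
h_{n_0}=1/n_0,\qquad h_{n+1}/h_n\le CnM_n^{-r},\qquad h_n=\ell_n^{\,r+o(1)}\quad(n\to\infty).
\end{equation}
Let $g_n$ be the function on $[0,\Lambda_n]$ that starts at $0$, is constant between chambers, and rises by $\eta_n$ across each chamber of level $n$. The rise is a rescaled copy of one fixed smooth monotone step that is constant near its ends. Thus $g_n(\Lambda_n)=\eta_{n_0}$. On $\mathcal T_n$ set
\[
u_n=g_n(\xi_n)-\eta_n\cos(\pi\xi_n/\Lambda_n),
\]
and let $u_{n_0-1}=0$. The function $u_n$ is smooth, also across $\{x_1=0\}$. On $\mathcal T_n$ it satisfies
\begin{equation}\label{un}
|\nabla u_n|\le C\eta_n/\ell_n,\qquad|u_n-u_{n-1}|\le3\eta_{n-1}.
\end{equation}

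Fix smooth monotone functions $\phi,\chi,\phi_0$ as follows. Let $\phi=0$ on $[0,1]$, $\phi'>0$ on $(1,4)$, and $\phi=1$ on $[4,\infty]$. Let $\chi=1$ on $[0,4]$ and $\chi=0$ on $[5,\infty]$. Let $\phi_0=0$ on $[0,1]$ and $\phi_0(t)=t^2/2$ for $t\ge2$. Define
\[
U=\phi_0(|x|)+\sum_{n\ge n_0}W_n,\qquad W_n=h_n\phi(q_n)+\chi(q_n)(u_n-u_{n-1}).
\]
Each $W_n$ is smooth and equals $h_n$ outside $\mathcal T_n$. By Lemma \ref{piece} and \eqref{un},
\begin{equation}\label{Wn}
|\nabla^kW_n|\le C_kh_nR_n(s)^{-k}\quad\text{on }\mathcal T_n .
\end{equation}
Since $R_n=\ell_n^{1+o(1)}$ uniformly, the $C^{r-1,\alpha}$ norm of $W_n$ is at most $\ell_n^{1-\alpha+o(1)}$. So $U$ has the regularity claimed in Theorem \ref{negative}. The sum telescopes to give
\begin{equation}\label{inside}
U=h_n\phi(q_n)+u_n+\sum_{j>n}W_j\quad\text{on }\{q_n\le4\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{negative}(i)]
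On $K=\bigcap_n\mathcal T_n$ we have $U=\lim u_n$ and $\nabla U=\lim\nabla u_n=0$. In particular, $o$ and $p$ are critical points, $U(o)=0$, and $U(p)=\eta_{n_0}$.

On the hypersurface $\{q_n=1/2\}$ we have $\nabla U=\nabla u_n$. Where $0<\xi_n<\Lambda_n$, this is a positive multiple of $\nabla\xi_n$. So the hypersurface is invariant, and $\xi_n$ decreases to $0$ along each orbit in it that starts with $\xi_n<\Lambda_n$. For every $n$ there is therefore an orbit from within $\ell_n$ of $p$ to within $\ell_n$ of $o$. Hence $p$ is not Liapunov stable, and $V(p,o)=0$.

From $|\dot\varphi+\nabla U|^2\ge4\dot\varphi\cdot\nabla U$ we get $V(x,z)\ge c(U(z)-U(x))$. Thus $V(o,p)>0$, so $[p]$ is not stable. Also $U=U(p)$ on $[p]$.

On $\{2\le q_n\le3\}$ we have $b\cdot\nabla q_n=-h_n\phi'(q_n)|\nabla q_n|^2<0$. The action needed to cross this shell outward therefore has a positive lower bound, and so $[p]\subset K$. Finally, let $z\in K\setminus\{p\}$. For some $n$, the point $z$ lies outside the last chamber of level $n$ and its mirror image. Then $U(z)\le\eta_{n_0}-\eta_n<U(p)$. Hence $[p]=\{p\}$.
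\end{proof}

\subsection{The stationary measures of the example}

Since $b=-x$ outside a ball and the noise is nondegenerate, $\mu^\eps$ exists and is unique. For small $\eps$, define $n=n(\eps)>n_0$ by
\[
\eta_n<\eps^2\le\eta_{n-1},
\]
and put $\kappa_m=h_m/\eps^2$. Then $n\to\infty$ as $\eps\to0$, and
\begin{equation}\label{kappa}
\kappa_m\ge n^3\quad(n_0\le m\le n),\qquad\kappa_{n+1}\le(n+1)^3.
\end{equation}
The quantities $\eps^{-1}$, $\sup_{|x|\le5}|\nabla U|$, and $\kappa_m$, $1/R_m$ for $m\le n$, are all at most $e^{Cn^2}$.

We first show that the process is confined to the tube of level $n$.

\begin{lemma}\label{confine}
There is $c_1>0$ such that, if $n_0$ is large and $\eps$ is small,
\[
\pi_m:=\mu^\eps(q_m>3)\le e^{-c_1\kappa_m}\qquad(n_0\le m\le n).
\]
\end{lemma}
\begin{proof}
Let $f_0=\exp\{c(|x|^2-9)/\eps^2\}$ with $c$ small. Then $\LL f_0\le-f_0$ for $|x|\ge2$, and $\LL f_0\le e^{Cn^2-5c/\eps^2}$ for $|x|\le2$. Apply Lemma \ref{test} to $\min(f_0,A)$ and let $A\to\infty$. This gives $\pi_{n_0-1}\le e^{-c/\eps^2}$ for small $\eps$.

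We argue by induction on $m$. By \eqref{heights}, for large $n_0$, the preceding bound or the induction hypothesis gives
\begin{equation}\label{ind}
\pi_{m-1}\le e^{-5c_1\kappa_m}.
\end{equation}
Let $d=\dist(\cdot,\Gamma_m)$, $R_*=\min R_m$, and $\nu=C_1\eta_{m-1}/\eps^2=C_1\kappa_m/m^3\ge C_1$. Put
\[
F=2-(R_*/d)^\nu,\qquad G=3\exp\{c_1\kappa_m(q_m^2-9)\}.
\]

Consider the region $\{q_{m-1}\le4,\ q_m\ge1\}$. There $U$ is the sum of a nondecreasing function of $q_{m-1}$, a nondecreasing function of $q_m$, and $u_{m-1}+\chi(q_m)(u_m-u_{m-1})$. The gradient of the last expression is at most $C\eta_{m-1}/d$. This follows from \eqref{un}, because $d\le5R_m$ where $\chi(q_m)\ne0$, and $d\le C\ell_{m-1}$ if $m>n_0$. Lemma \ref{wall} therefore gives $b\cdot\nabla d\le C\eta_{m-1}/d$. For $C_1$ large we obtain, almost everywhere in this region,
\[
\LL F\le\frac{\nu}{d^2}\Big(\frac{R_*}d\Big)^\nu\big(C\eta_{m-1}+C\eps^2-c\eps^2\nu\big)\le-c\eps^2e^{-C\kappa_m/m}.
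\]
The last step uses $d\le5$ and $R_*\ge e^{-Cm^2}$.

On $\{2\le q_m\le3\}$ we have $b\cdot\nabla q_m\le-ch_m|\nabla q_m|^2$ and $|\nabla^2q_m|\le C|\nabla q_m|^2$. Hence, for $c_1$ small,
\[
\LL G\le c_1\kappa_mh_mG\,|\nabla q_m|^2\,(-c+C/\kappa_m+Cc_1)\le0 .
\]
On $\{q_m\le2\}$ we have simply $\LL G\le e^{Cn^2-5c_1\kappa_m}$.

Let $f=G$ on $\{q_m\le2\}$, $f=\min(F,G)$ on $\{2\le q_m\le3\}$, and $f=F$ on $\{q_m\ge3\}$. We have $G<F$ near $q_m=2$ and $F<G$ near $q_m=3$. So $\chi(q_{m-1})f$ is semiconcave and has compact support. On $\{4\le q_{m-1}\le5\}$ its image under $\LL$ is at most $e^{Cn^2}$. Lemma \ref{test} yields
\[
c\eps^2e^{-C\kappa_m/m}(\pi_m-\pi_{m-1})\le e^{Cn^2}\big(e^{-5c_1\kappa_m}+\pi_{m-1}\big).
\]
By \eqref{kappa}, $n^2\le\kappa_m/n_0$. With \eqref{ind} we get $\pi_m\le\exp\{(C/n_0-5c_1)\kappa_m\}$. This closes the induction when $n_0$ is large.
\end{proof}

Next we bound the force along the tube. For $0<z<\Lambda_n$ let
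\[
H(z)=\sup\{|\nabla U\cdot\nabla\xi_n|:\ \xi_n=z,\ q_n\le4\}.
\]

\begin{lemma}\label{force}
The integral of $H$ over the complement of the chambers of level $n$ is at most $C\eta_n$. Its integral over one chamber is at most $CnM_nh_{n+1}$.
\end{lemma}
\begin{proof}
A piece that is not a chamber is kept at all later levels. On it, for every $j\ge n$, the gradient $\nabla q_j$ is orthogonal to $\nabla\xi_n$, and $g_j$ is constant. So \eqref{inside} gives $H\le C\sum_{j\ge n}\eta_j/\Lambda_j\le C\eta_n/\Lambda_n$. This proves the first claim.

In a chamber, $\xi_n$ is the axial coordinate and runs over an interval of length $\ell_n$. We estimate the terms of \eqref{inside}. The first contributes nothing, and $u_n$ contributes at most $C\eta_n\le Ch_{n+1}$.

For $W_{n+1}$, consider a point of $\mathcal T_{n+1}$ at distance $t$ from the middle hyperplane of its layer. We claim that
\[
R_{n+1}(s)\ge c\,(t+\ell_{n+1}/P_{n+1}).
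\]
On a link, $R_{n+1}=\rho\ell_{n+1}$. On a funnel, the axis lies in the middle hyperplane, so $t\le6R_{n+1}$. On a diode, $t\le\ell_{n+1}/P_{n+1}$. Since always $R_{n+1}\ge c\ell_{n+1}/P_{n+1}$, the claim follows. By \eqref{Wn}, each of the $M_n$ layers contributes at most $Ch_{n+1}\log P_{n+1}\le Cnh_{n+1}$.

By \eqref{heights} and \eqref{Wn}, the remaining terms contribute at most
\[
C\ell_n\sum_{j\ge n+2}\frac{h_jP_j}{\ell_j}\le CM_n^4h_{n+2}\le CnM_n^{4-r}h_{n+1}.
\]
This is enough because $r\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(ii)]
Let $J$ be a primitive of $\beta-C\eps^{-2}H$ on $[0,\Lambda_n]$, with $C$ large. Then $|J'|\le e^{Cn^2}$. By \eqref{xi}, every nondecreasing $\Phi\in C^{1,1}$ satisfies
\begin{equation}\label{oneD}
\LL\,\Phi(\xi_n)\ge\frac{\eps^2}2\langle a\nabla\xi_n,\nabla\xi_n\rangle\,(\Phi''+J'\Phi')(\xi_n)\quad\text{a.e. on }\{q_n\le4\}.
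\end{equation}

We use Lemmas \ref{piece} and \ref{force} and the inequality $\eta_n<\eps^2$. Across a valve of level $n$, the function $J$ increases by at least $P_n-C$. On a part of a valve it decreases by at most $C$. On any part of a stretch as in \eqref{gap}, it decreases by at most
\[
\Delta=C(n^2+nM_n\kappa_{n+1}),
\]
since complete older diodes only add to $\int\beta$. By \eqref{kappa} and \eqref{heights},
\[
\frac{\Delta}{P_n}\le\frac{Cn^4M_n}{P_n}\to0,\qquad
\frac{\Delta}{\kappa_n}\le\frac Cn+Cn^2M_n^{1-r}\to0.
\]
Thus each valve outweighs the loss on a stretch. For small $\eps$ and all $t\le z$ we obtain
\begin{equation}\label{gain}
J(z)-J(t)\ge-2\Delta,\qquad J(z)-J(t)\ge P_n/2\ \text{ if $[t,z]$ contains a valve of level $n$}.
\end{equation}

Let $z_*$ be the parameter at which the chain of level $n$ enters the cube of the last chamber of level $n-1$. The interval $[z_*,\Lambda_n-\ell_n]$ contains a valve of level $n$. Define $\Phi$ by $\Phi(0)=0$ and
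\[
\Phi'(z)=\min\Big(1,\frac{\Lambda_n-z}{\ell_n}\Big)\int_0^{\min(z,z_*)}e^{J(t)-J(z)}\,dt .
\]
The derivative $\Phi'$ is Lipschitz and vanishes at both ends. Hence $\Phi(\xi_n)$ is $C^{1,1}$ across $\{x_1=0\}$. By \eqref{gain}, the functions $\Phi$, $\Phi'$ and $|\Phi''|$ are at most $e^{Cn^2+2\Delta}$, and almost everywhere
\[
\Phi''+J'\Phi'=1\ \text{ on }(0,z_*),\qquad\Phi''+J'\Phi'\ge-e^{Cn^2-P_n/2}\ \text{ on }(z_*,\Lambda_n).
\]
Apply Lemma \ref{test} to $-\chi(q_n)\Phi(\xi_n)$. Use \eqref{oneD} on $\{q_n\le4\}$ and Lemma \ref{confine} on $\{4\le q_n\le5\}$. We obtain
\[
\mu^\eps(q_n\le4,\ \xi_n<z_*)\le e^{Cn^2}\big(e^{-P_n/2}+e^{2\Delta-c_1\kappa_n}\big)\longrightarrow0 .
\]
Also $\mu^\eps(q_n>4)\to0$. The remaining set $\{q_n\le4,\ \xi_n\ge z_*\}$ lies within $\sqrt r\,\ell_{n-1}$ of $p$. Therefore $\mu^\eps\to\delta_p$ weakly.
\end{proof}

\subsection{Linearly unstable equilibria}

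\begin{proof}[Proof of Theorem \ref{saddle}]
Take $x=0$ and $A=Db(0)$. We first show that the process escapes from $0$ in logarithmic time. We couple two solutions, as is done for perturbed gradient descent in \cite{Jin}.

Split vectors as $v=v^++v^-$ along the unstable and center-stable subspaces of $A$. There are an adapted norm $\|v\|=\max(\|v^+\|,\|v^-\|)$ and numbers $\lambda>1$, $\zeta>0$ with the following property. If $v$ lies in the cone $\{\|v^-\|\le\|v^+\|\}$ and $|v'-e^Av|\le\zeta|v|$, then $v'$ lies in the cone and $\|v'\|\ge\lambda\|v\|$.

Let $v_0$ be an unstable vector of length $\eps$, and let $X$ start in a small ball $B_\delta$ around $0$. Let $X'$ have the same initial point and the same noise, with the additional drift $e^{tA}v_0$ for $t\le1$. Put $v_k=X'_k-X_k$ for integers $k\ge1$. Suppose that $X_k,X'_k\in B_\delta$. We claim that, with conditional probability $1-O(\eps^2)$, both solutions stay in $B_{L\delta}$ during $[k,k+1]$ and
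\[
|v_{k+1}-e^Av_k|\le\zeta|v_k|.
\]
Here $L$ depends only on $A$. To see this, stop both solutions when one leaves $B_{L\delta}$ and apply variation of constants to $X'-X$. The nonlinear remainder is $o(1)|X'-X|$ as $\delta\to0$. The maximum of the stochastic integral has $L^2$ norm $O(\eps|v_k|)$. The inequalities of Chebyshev and Gronwall give the claim.

Let $n=\lceil C|\log\eps|\rceil$ with $C$ large, and let $Y=\{\delta\le|y|\le L\delta\}$. Since $v_k$ grows geometrically, with probability $1-O(n\eps^2)$ one of the two solutions visits $Y$ at an integer time $k\le n$ before leaving $B_{L\delta}$. By Girsanov's theorem, the stopped law of $X'$ has a density with respect to that of $X$ which is bounded in $L^2$, uniformly in $\eps$. Hence, for some $c_0>0$ and all small $\eps$,
\begin{equation}\label{escape}
\PP_z(X_k\in Y\text{ for some integer }k\le n)\ge c_0\qquad(z\in B_\delta).
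\end{equation}

Since $[0]=\{0\}$, there is $c>0$ with $\max(V(0,y),V(y,0))\ge c$ on $Y$. Decrease $c$ so that the last assertion of Lemma \ref{basic} holds for $Q=Y\cup\{0\}$. By compactness there are finitely many functions $u_i=\min(V(y_i,\cdot),c)$, $y_i\in Q$, and a neighborhood $N\subset B_\delta$ of $0$ such that
\[
\max_i|u_i(y)-u_i(z)|\ge c/2\qquad(z\in N,\ y\in Y).
\]
For every $z$ we have $\mathbb E_z(u_i(X_1)-u_i(z))^+\le C\eps^2$. Indeed, the left side vanishes if $u_i(z)=c$. Otherwise $z$ lies in a fixed bounded set, and Lemma \ref{basic} bounds the increment by $C\min(1,|X_1-\Psi_1z|^2)$. For the stationary process the increment has mean zero, so $\mathbb E|u_i(X_1)-u_i(X_0)|\le2C\eps^2$. Summing over $i$ and over $n$ steps, and using \eqref{escape}, we get $\frac12c\,c_0\,\mu^\eps(N)\le C'n\eps^2$.
\end{proof}

\section{Applications}

The results of this section correspond to Corollaries 5.1 and 5.2 of \cite{XCJ}, where the equilibria and periodic orbits are assumed finite in number. Recall that \eqref{ode} has the \emph{Poincar\'e--Bendixson property} if every limit set without equilibria is a periodic orbit. It is \emph{gradient-like} if some continuous function decreases strictly along all nonconstant orbits.

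\begin{cor}\label{PB}
Let $r\ge2$ and $b\in C^{r-2,1}_{\rm loc}$. Suppose that \eqref{ode} is gradient-like or has the Poincar\'e--Bendixson property. Then every limit measure is supported on stable classes, each of which is an intersection of attractors.
\end{cor}
\begin{proof}
Every minimal set is an equilibrium or a periodic orbit, so (C) holds and Theorem \ref{positive} applies.
\end{proof}

For gradient systems the threshold can be stated without the quasipotential.

\begin{cor}
Let $r\ge3$ and $b=-\nabla U$. If $U\in C^{r-1,1}_{\rm loc}$, then every point in the support of a limit measure lies in a Liapunov stable compact set on which $U$ is constant. This set can be taken to be a connected component of the critical set. The first assertion fails for some $U\in\bigcap_{\alpha<1}C^{r-1,\alpha}_{\rm loc}$, even with additive noise.
\end{cor}
\begin{proof}
By Corollary \ref{PB}, the point lies in a stable class $[x]$. Paths of small action from $[x]$ stay in a compact set, on which the action bounds a fixed positive multiple of the increase of $U$. So $U$ is constant on $[x]$. As $[x]$ is invariant and connected, it lies in a component $Z$ of the critical set. By Proposition \ref{sard}, the image of $Z$ under $V(x,\cdot)$ is a connected null set containing $0$. Hence $Z=[x]$.

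In the example of Theorem \ref{negative}, every Liapunov stable compact set containing $p$ also contains $o$, and $U(o)<U(p)$.
\end{proof}

If the potential of Theorem \ref{negative} is perturbed with $\sigma=I$ instead, then $\mu^\eps$ is a Gibbs measure and all limit measures sit on the global minima of $U$ \cite{Hwang}. It is thus the anisotropy of the noise that moves the mass to $p$, and the theorem allows this anisotropy to be arbitrarily slight.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{test}]
Let $f_\delta$ be standard mollifications of $f$. By stationarity, $\int\LL f_\delta\,d\mu^\eps=0$. The functions $\LL f_\delta$ are uniformly bounded above and converge to $\LL f$ Lebesgue almost everywhere. The measure $\mu^\eps$ is absolutely continuous, because the diffusion is nondegenerate. Fatou's lemma gives the result.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{positive}]
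Let $[x]$ be stable and $u=V(x,\cdot)$, so that $[x]=\{u=0\}$. The sets $\{u<c\}$ are path connected. Their closures are compact for small $c$ and decrease to $[x]$. So $[x]$ is connected.

The class is positively invariant. Let $z\in[x]$ and $t>0$. Since $\Psi_tz\in[x]$, there are loops at $z$ of duration at least $t$ whose actions tend to zero. They stay in a compact set. Their positions $z_j$ at time $t$ before the end satisfy $u(z_j)\to0$, and $\Psi_tz_j\to z$ by Gronwall's inequality. Hence $z\in\Psi_t[x]$, and $[x]$ is invariant.

By Proposition \ref{sard} there are arbitrarily small $c>0$ outside $u(\mathcal M)$. For these, $D=\{u\le c\}$ is compact and satisfies \eqref{trap}. Then $\bigcap_{t\ge0}\Psi_tD$ is an attractor that contains $[x]$ and lies in $D$. The intersection of these attractors is $[x]$.
\end{proof}

\end{document}
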